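\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
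\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Substantial singular Riemannian foliations]{Classification of substantial singular Riemannian foliations on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A singular Riemannian foliation of a round sphere is called substantial if its O'Neill tensor $A_X$ is surjective for at least one horizontal vector $X$. Gromoll and Grove introduced this condition, and it is known to force homogeneity when the leaves have dimension at most three. We classify substantial foliations in all dimensions: each of them is obtained from a product of octonionic Hopf fibrations and a trivial foliation by the action of a linear group. In particular, an irreducible substantial foliation is either homogeneous or the Hopf fibration $\Sph^{15}\to\Sph^8$. This is a counterpart of Thorbergsson's homogeneity theorem, which concerns the opposite case $A=0$.

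The main step is to show that the vector fields $A_XY$ along a leaf span a compact Lie algebra, and to determine its action. The leaves are not assumed to be closed.
\end{abstract}

\maketitle

\section{Introduction}

This section fixes the terminology and presents the two main results, Theorem \ref{thm-holonomy} and Theorem \ref{thm-classification}. The basic notion is due to Molino \cite{Molino}.

\begin{definition}
A \emph{singular Riemannian foliation} (s.r.f.) of a complete Riemannian manifold is a partition $\F$ into connected immersed submanifolds, the \emph{leaves}, such that:
\begin{enumerate}
\item the smooth vector fields tangent to all leaves span the tangent space of every leaf;
\item a geodesic orthogonal to one leaf is orthogonal to all the leaves that it meets.
\end{enumerate}
Leaves of maximal dimension, and their points, are \emph{regular}; the others are \emph{singular}. The foliation is \emph{homogeneous} if its leaves are the orbits of a connected Lie group of isometries.
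\end{definition}

Near any point, an s.r.f.\ is diffeomorphic to the product of a trivial foliation and the cone over an s.r.f.\ of a round sphere. Foliations of spheres therefore play the role that slice representations play for group actions. A central problem of the theory is to classify them, and in particular to decide which of them are homogeneous.

At a regular point $z$, let $\Ve_z$ and $\Ho_z$ be the tangent and the normal space of the leaf. Their elements are called \emph{vertical} and \emph{horizontal}. A horizontal field is \emph{basic} if it projects to the local leaf spaces. The failure of $\Ho$ to be integrable is measured by the O'Neill tensor
\[
A_X:\Ho_z\to\Ve_z,\qquad A_XY=\tfrac12[X,Y]^{v}.
\]

One extreme is $A=0$. Alexandrino \cite{Alex} proved that $\F$ then admits sections, i.e., that it is polar, and he settled Molino's conjecture on leaf closures for this class. (The general case of that conjecture is proved in \cite{AlexRadeschi}.) On a sphere, polar foliations are isoparametric, and Thorbergsson \cite{Thorbergsson} showed that the irreducible ones of codimension at least two are homogeneous. This paper treats the other extreme, which was singled out by Gromoll and Grove \cite{GG}.

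\begin{definition}
An s.r.f.\ of a round sphere is \emph{substantial} if $A_X:\Ho_z\to\Ve_z$ is surjective for some regular point $z$ and some $X\in\Ho_z$.
\end{definition}

\begin{remark}
By (\ref{eq-tangent}) below, this means that some horizontal great circle of $\Sph^{n-1}$ has two regular points at which the tangent spaces of the leaves, viewed in $\R^n$, meet only in $0$. The Hopf fibrations are substantial. So is the orbit foliation of any representation of a compact connected group which is the sum of two representations with finite principal isotropy; see Corollary \ref{cor-criteria}.
\end{remark}

Gromoll and Grove \cite{GG} classified the regular Riemannian foliations of spheres with leaves of dimension at most $3$. They first proved that these are substantial. They then showed that, in these dimensions, the fields $A_XY$ form a Lie algebra with constant inner products along a leaf, and they deduced homogeneity. Radeschi \cite{Radeschi-low} extended this method and its conclusion to singular foliations with leaves of dimension at most $3$. The classification of regular foliations was completed by Wilking \cite{Wilking} and by Lytchak and Wilking \cite{LW}, with topological arguments that rely on the absence of singular leaves. Once singular leaves are allowed there are many inhomogeneous examples: those of Ferus, Karcher and M\"unzner \cite{FKM}, and the Clifford and composed foliations of Radeschi \cite{Radeschi-Clifford}; see also \cite{GorodskiRadeschi}.

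The inner products of the fields $A_XY$ are not constant in general, as the fibration $\Sph^{15}\to\Sph^8$ shows. Our first result says that these fields nevertheless always span a Lie algebra, and identifies it.

\begin{theorem}
\label{thm-holonomy}
Let $\F$ be an s.r.f.\ of a round sphere, and suppose that $A_X$ is surjective for some horizontal vector $X$ at a regular point $z_0$. Let $L$ be the universal cover of the leaf through $z_0$. Let $\fa$ be the real span of the vector fields $A_YZ$ on $L$, where $Y$ and $Z$ are basic along $L$. Then
\begin{enumerate}
\item[a)] $\fa$ is closed under the Lie bracket and has an $\mathrm{ad}$-invariant inner product.
\item[b)] There are an integer $k\geq0$, a Lie group $N$ and a diffeomorphism $L\cong(\Sph^7)^k\times N$ under which $\fa=\so(8)^k\oplus\fa_0$. Here each $\so(8)$ acts linearly on its factor $\Sph^7$, and $\fa_0$ consists of the right invariant fields of $N$.
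\end{enumerate}
\end{theorem}

The proof shows that $\fa$ is the holonomy algebra of the submersion defined by $\F$ near $L$. The holonomy group of a general Riemannian submersion need not be a Lie group, and its compactness often appears as a hypothesis; see \cite{Tapp,Speranca}.

To state the classification we need a family of models. Let $\OO$ denote the octonions. The fibers of the map
\[
\OO^2\to\OO\oplus\R=\R^9,\qquad (y,y')\mapsto(2y'\bar y,\ |y|^2-|y'|^2),
\]
are the origin and the $7$-spheres centered at the origin in the octonionic lines. We call them \emph{Hopf fibers}. They are permuted by $\Spin(9)\subset\SO(16)$, which acts on $\R^9$ through $\SO(9)$.

\begin{definition}
\label{def-model}
Let $\R^n=V_0\oplus V_1\oplus\dots\oplus V_k$ be an orthogonal decomposition, with an isometry $V_i\cong\OO^2$ for each $i\geq1$. Let $G$ be a connected Lie subgroup of $\SO(V_0)\times\Spin(9)^k$. We denote by $\F(k,G)$ the partition of $\R^n$, or of $\Sph^{n-1}$, into the sets
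\[
G\cdot(\{z\}\times H_1\times\dots\times H_k),
\]
where $z\in V_0$ and $H_i\subset V_i$ is a Hopf fiber.
\end{definition}

The tangent spaces of these sets are spanned by the Killing fields of $G$ and by fields tangent to the Hopf fibers. A straight line that is orthogonal to both families at one point stays so. Hence $\F(k,G)$ is an s.r.f. For $k=0$ it is the orbit foliation of $G$.

\begin{theorem}
\label{thm-classification}
Let $\F$ be a substantial s.r.f.\ of the round sphere $\Sph^{n-1}$, with regular leaves of dimension $\ell$, and let $k$ be as in Theorem \ref{thm-holonomy}. Then $\F=\F(k,G)$ for some decomposition of $\R^n$ and some group $G$ of dimension $\ell-7k$. Moreover, $\F$ is homogeneous if and only if $k=0$.
\end{theorem}

Call a set \emph{saturated} if it is a union of leaves, and call $\F$ \emph{irreducible} if no proper great subsphere is saturated.

\begin{corollary}
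\label{cor-irreducible}
An irreducible substantial s.r.f.\ of a round sphere is either homogeneous or congruent to the Hopf fibration $\Sph^{15}\to\Sph^8$.
\end{corollary}

The hypotheses of the next result do not mention the O'Neill tensor.

\begin{corollary}
\label{cor-criteria}
Let $\F$ be an s.r.f.\ of $\Sph^{n-1}$ with regular leaves of dimension $\ell\geq1$.
\begin{enumerate}
\item[a)] If two orthogonal saturated great subspheres both contain regular points, then $\F$ is substantial, and hence of the form $\F(k,G)$.
\item[b)] If $n\geq3\ell$ and the singular set is empty or has codimension at least $3\ell$, then $\F$ is homogeneous.
\end{enumerate}
\end{corollary}

\begin{remark}
The examples of \cite{FKM} show that substantiality cannot be dropped from Corollary \ref{cor-irreducible}, and we do not classify the foliations that are not substantial. We do not use \cite{Wilking,LW}, nor do we recover them in full, since we do not prove that every regular foliation is substantial.
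\end{remark}

\begin{remark}
Several ingredients come from earlier work. Lemma \ref{lem-constant}, Equation (\ref{eq-GG}) and the use of a centralizer to produce Killing fields in Proposition \ref{prop-group} go back to \cite{GG}. The algebra in Lemma \ref{lem-closure} is that of the classical prolongation of the Killing--Yano equation. Our use of the skew-torsion holonomy theorem is modelled on the proof of the Cartan--Schouten theorem by Agricola and Friedrich \cite{AF}.
\end{remark}

Section 2 collects the facts that we need and sets up the notation. Theorem \ref{thm-holonomy} is proved in Section 3, Theorem \ref{thm-classification} in Section 4, and the two corollaries in Section 5.

\section{Facts about s.r.f.\ on spheres}

In this section we gather known results and describe a neighborhood of a regular leaf. General references are \cite{Molino,GW}.

Let $V=\R^n$, and let $\F$ be an s.r.f.\ of its unit sphere with regular leaves of dimension $\ell\geq1$. We extend $\F$ by homotheties to an s.r.f.\ of $V$, and from now on $\Ho_z$ is the normal space in $V$. It has dimension $q=n-\ell$.

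Let $\nabla$ be the Euclidean connection, $S_X$ the shape operator of the leaves, and $A_X^*$ the adjoint of $A_X$. For a basic field $X$ and a vertical vector $v$,
\begin{equation}
\label{eq-derivative}
\nabla_vX=-S_Xv-A_X^*v .
\end{equation}
The position vector $z$ is a basic field, with $S_z=-\mathrm{Id}$ and $A_z=0$. Thus the extension to $V$ does not affect substantiality.

\begin{proposition}[{\cite[Chapter 6]{Molino}, \cite{AlexToeben}}]
\label{prop-equifocal}
\hfill
\begin{enumerate}
\item[a)] The closure of a regular leaf is saturated and consists of regular points.
\item[b)] Let $X$ be basic along a small open piece $U$ of a regular leaf. Then $z\mapsto z+X(z)$ has constant rank and maps $U$ onto an open subset of a leaf.
\end{enumerate}
\end{proposition}

By (\ref{eq-derivative}) and item b), if $z$ is regular and $X\in\Ho_z$, the tangent space of the leaf through $z+X$ is
\begin{equation}
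\label{eq-tangent}
\{v-S_Xv-A_X^*v\ :\ v\in\Ve_z\}.
\end{equation}

The next two facts hold for every Riemannian submersion with flat total space.

\begin{lemma}
\label{lem-constant}
For basic fields $X,Y,Z$, the functions $\ip{A_XY}{A_XZ}$ and $\ip{S_XA_XY}{A_XZ}$ are constant along the fibers.
\end{lemma}

\begin{proof}
Let $p$ lie over the point $b$ of the base. The normal exponential map at $p$ projects to $\exp_b$. Hence, for small $t$, the length of $d(\exp_b)_{tX}Y$ is the length of the component of $Y$ orthogonal to the space $\{v-tS_Xv-tA_X^*v\}$. Therefore
\begin{align*}
|d(\exp_b)_{tX}Y|^2&=|Y|^2-t^2\ip{\big((1-tS_X)^2+t^2A_XA_X^*\big)^{-1}A_XY}{A_XY}\\
&=|Y|^2-t^2|A_XY|^2-2t^3\ip{S_XA_XY}{A_XY}+O(t^4).
\end{align*}
The left side does not depend on $p$. Now polarize in $Y$.
\end{proof}

For basic fields $X,Y,Z$, define the vertical field
\[
(D_ZA)(X,Y)=[Z,A_XY]-A_{\bar\nabla_ZX}Y-A_X\bar\nabla_ZY,
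\]
where $\bar\nabla$ is the Levi-Civita connection of the base. It is tensorial with respect to functions on the base. In flat space, O'Neill's equations give $(\nabla^v_XA)_X=2S_XA_X$; see \cite{GG,GW}. For vertical $U$ we have $[X,U]=\nabla^v_XU+S_XU$, so this becomes
\begin{equation}
\label{eq-GG}
(D_XA)(X,Y)=3S_XA_XY .
\end{equation}
The Jacobi identity for the lifts of three commuting fields gives
\begin{equation}
\label{eq-Bianchi}
(D_XA)(Y,Z)+(D_YA)(Z,X)+(D_ZA)(X,Y)=0 .
\end{equation}

We also need the following part of the skew-torsion holonomy theorem.

\begin{theorem}[Olmos--Reggiani \cite{OR}, Nagy \cite{Nagy}]
\label{thm-skew}
Let $T$ be a Euclidean space, and let $\fh\subsetneq\so(T)$ be a subalgebra that acts irreducibly. Then the $3$-forms $\Theta$ on $T$ with $\Theta(u,\cdot,\cdot)\in\fh$ for all $u\in T$ form a space of dimension at most one.
\end{theorem}

We now fix the setting of Sections 3 and 4. Let $z_0$ and $L$ be as in Theorem \ref{thm-holonomy}. Let $\phi:L\to V$ be the natural immersion, and set $\nu=\Ho_{z_0}$. Since $L$ is simply connected, each $Y\in\nu$ extends to a unique basic field $p\mapsto Y(p)$ along $L$.

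By Proposition \ref{prop-equifocal} a), the manifold $L$ is complete and its shape operators are bounded. So for a small open ball $B\subset\nu$ about $0$, the map
\[
\phi:M=L\times B\to V,\qquad \phi(p,Y)=\phi(p)+Y(p),
\]
is a local diffeomorphism. We give $M$ the induced flat metric. Each fiber $L_b=L\times\{b\}$ is mapped into a regular leaf, so $M\to B$ is a Riemannian submersion for a suitable metric on $B$. The rays $t\mapsto(p,tY)$ are horizontal. We use the same letter for a vector $X\in\nu$, for the constant field that it defines on $B$, and for the basic lift of that field. Thus
\[
[X,Y]=2A_XY\qquad (X,Y\in\nu).
\]

Call $X\in\nu$ \emph{generic at} $b$ if $A_X$ is surjective at one point of $L_b$. By Lemma \ref{lem-constant} it is then surjective at all points of $L_b$. This condition is open in $(b,X)$, and for fixed $b$ it is the nonvanishing of a polynomial in $X$. After shrinking $B$, the generic vectors at each $b$ are therefore open and dense in $\nu$. Lemma \ref{lem-constant} has the following consequence.

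\begin{corollary}
\label{cor-frame}
Let $X$ be generic at $b$, and let $\fe_X$ be the space of vector fields $A_XY$ on $L_b$, where $Y\in\nu$. Then
\begin{enumerate}
\item[a)] The fields in $\fe_X$ have constant inner products, and evaluation at any point is an isomorphism from $\fe_X$ to the tangent space of $L_b$.
\item[b)] There is $\psi_X\in\mathrm{End}(\nu)$, depending smoothly on $(b,X)$, such that $S_XA_XY=A_X(\psi_XY)$ on all of $L_b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item a) is immediate. For b), let $\psi_XY$ be the solution of the equation $A_X^*A_X(\psi_XY)=A_X^*S_XA_XY$ that is orthogonal to $\ker A_X$. Both $A_X^*A_X$ and $A_X^*S_XA_X$ are constant along $L_b$, and $A_X^*$ is injective.
\end{proof}

\section{Proof of Theorem \ref{thm-holonomy}}

The proof is divided into several steps. Item a) will follow from Propositions \ref{prop-algebra} and \ref{prop-compact}, and item b) from Proposition \ref{prop-product} and Lemma \ref{lem-seven}.

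Let $\cA$ be the $C^\infty(B)$-module generated by the vertical fields $A_XY$, where $X,Y\in\nu$.

\begin{lemma}
\label{lem-closure}
After shrinking $B$, we have $[Z,\cA]\subset\cA$ for every $Z\in\nu$.
\end{lemma}

\begin{proof}
Set $H(X,Y,Z)=(D_XA)(Y,Z)$. It suffices to show that $H$ takes values in $\cA$.

Choose finitely many vectors, generic at $0$, whose squares span $\mathrm{Sym}^2\nu$. Shrink $B$ so that they are generic at all its points. If $X$ is one of them, then $H(X,X,Y)=3A_X(\psi_XY)\in\cA$ by (\ref{eq-GG}) and Corollary \ref{cor-frame}. Hence $H(X,Y,Z)+H(Y,X,Z)\in\cA$ for all $X,Y,Z\in\nu$. Since $H$ is skew in its last two arguments, (\ref{eq-Bianchi}) gives
\[
3H(X,Y,Z)=\big(H(X,Y,Z)+H(Y,X,Z)\big)-\big(H(X,Z,Y)+H(Z,X,Y)\big),
\]
and the right side lies in $\cA$.
\end{proof}

We regard a vertical field on $M=L\times B$ as a vector field on $L$ that depends on $b$. In particular, the basic field $X$ has the form $\partial_X+\omega_b(X)$, where $\omega_b(X)$ is a vector field on $L$.

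\begin{proposition}
\label{prop-algebra}
The space $\fa$ is a finite dimensional Lie algebra. For every $b\in B$, it is spanned by the fields $A_XY|_{L_b}$, and it contains $\omega_b(X)$ for all $X\in\nu$.
\end{proposition}

\begin{proof}
Rays are horizontal, so $\omega_{tb}(b)=0$. Thus, along the ray $t\mapsto tb$, the bracket with the basic field $b$ is differentiation in $t$. By Lemma \ref{lem-closure}, the fields $A_XY|_{L_{tb}}$, with $X,Y$ in a basis of $\nu$, satisfy a linear system of ordinary differential equations whose coefficients depend only on $t$. Their span is therefore independent of $t$, and equals $\fa$.

Next, we have
\[
2A_YX=\partial_Y\omega(X)-\partial_X\omega(Y)+[\omega(Y),\omega(X)].
\]
Together with $\omega_{tb}(b)=0$, this yields $\frac{d}{dt}\big(t\,\omega_{tb}(X)\big)=2t\,A_bX|_{L_{tb}}$. Hence $\omega_b(X)\in\fa$.

Finally, $2A_XY=[X,Y]$. So Lemma \ref{lem-closure} and the Jacobi identity show that $[A_XY,\cA]\subset\cA$. Restricting to $L_0$ gives $[\fa,\fa]\subset\fa$.
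\end{proof}

To prove that $\fa$ is compact, we let it act on the coordinates of $\phi$.

\begin{lemma}
\label{lem-module}
The coordinate functions of $\phi:L\to V$ lie in a finite dimensional $\fa$-invariant space of functions on $L$.
\end{lemma}

\begin{proof}
Let $\cM_d$ be the $C^\infty(B)$-module of maps $M\to V$ generated by the derivatives $X_1\cdots X_j\phi$, where $0\leq j\leq d$ and $X_i\in\nu$. Write $(X_1,\dots,X_d)$ for the class of $X_1\cdots X_d\phi$ in $\cM_d/\cM_{d-1}$.

\begin{claim}
The expression $(X_1,\dots,X_d)$ is alternating.
\end{claim}

For $d=2$, note that $XX\phi=\nabla_XX$ is the basic lift of $\bar\nabla_XX$, and so lies in $\cM_1$.

Suppose that the claim holds for some $d\geq2$. Then the expression with $d+1$ arguments is alternating in the last $d$ of them. Let $I$ be a string of $d-1$ vectors. By Lemma \ref{lem-closure}, the operator $XY-YX=2A_XY$ can be moved past the operators in $I$ at the cost of terms in $\cM_d$. Hence
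\[
(X,Y,I)-(Y,X,I)=(I,X,Y)-(I,Y,X)=2(I,X,Y).
\]
Take $I=(X,J)$. Then
\[
(Y,X,X,J)=0,\quad (X,Y,X,J)=-(X,X,Y,J),\quad (X,J,X,Y)=(X,X,Y,J).
\]
It follows that $3(X,X,Y,J)=0$, which proves the claim.

Since $\dim\nu=q$, the claim gives $\cM_{q+1}=\cM_q$. So the finitely generated module $\cM_q$ is invariant under all $X\in\nu$, and hence under all $A_XY$. The coordinates of the restrictions of its elements to $L_0$ span the required space.
\end{proof}

\begin{proposition}
\label{prop-compact}
The Lie algebra $\fa$ has an $\mathrm{ad}$-invariant inner product. It is the Lie algebra of a connected Lie group $K$ acting transitively on $L$.
\end{proposition}

\begin{proof}
Each $A_XY$ has constant length and $L$ is complete, so all fields in $\fa$ are complete. By Palais' theorem \cite{Palais}, they generate a connected Lie group $K$ of diffeomorphisms of $L$. It is transitive because $\fe_X\subset\fa$ for generic $X$.

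Let $\mathcal E$ be the span of the $K$-translates of the coordinates of $\phi$. It is finite dimensional by Lemma \ref{lem-module}. It consists of bounded functions, because $\phi(L)$ lies in the unit sphere. The group $K$ preserves the supremum norm on $\mathcal E$, so its image in $\mathrm{GL}(\mathcal E)$ has compact closure and preserves an inner product. The resulting homomorphism $\fa\to\so(\mathcal E)$ is injective, since $\phi$ is an immersion.
\end{proof}

Fix an invariant inner product on $\fa$, and let $g_0$ be the associated normal homogeneous metric on $L$. It is in general different from the metrics $\ip{\cdot}{\cdot}$ of the fibers $L_b$.

Fix $p\in L$ and put $T=T_pL$. Let $\fh\subset\fa$ be the subalgebra of fields that vanish at $p$. We identify $h\in\fh$ with its linearization $w\mapsto\nabla_wh$ at $p$, which does not depend on the choice of a connection on $L$. In this way $\fh$ becomes a subalgebra of $\so(T,g_0)$.

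Fix also $b\in B$ and a vector $X$ that is generic at $b$. Then $\fa=\fh\oplus\fe_X$. Let $h(Y,Z)$ be the $\fh$-component of $A_YZ|_{L_b}$. These components span $\fh$. Define the isomorphism $Q:T\to T$ by $\ip{u}{w}=g_0(Qu,w)$, where $\ip{\cdot}{\cdot}$ is the metric of $L_b$.

\begin{proposition}
\label{prop-form}
There is a $4$-form $\Psi$ on $T$ such that, for all $Y,Z\in\nu$ and $w,w'\in T$,
\begin{equation}
\label{eq-form}
g_0(\nabla_wh(Y,Z),w')=\Psi(QA_XY,QA_XZ,w,w').
\end{equation}
In particular, $\fh$ is spanned by the $2$-forms $\Psi(a_1,a_2,\cdot,\cdot)$ with $a_1,a_2\in T$.
\end{proposition}

\begin{proof}
For $w\in T$, let $\alpha_w(Y_1,Y_2,Y_3,Y_4)$ be the derivative of $\ip{A_{Y_1}Y_2}{A_{Y_3}Y_4}$ in the direction $w$. It is skew in $Y_1,Y_2$ and in $Y_3,Y_4$. By Lemma \ref{lem-constant}, it vanishes when $Y_1=Y_3$. So it is alternating.

The field $h(Y,Z)$ vanishes at $p$, and the fields in $\fe_X$ have constant inner products. Therefore
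\[
\ip{\nabla_wh(Y,Z)}{A_XW}=\alpha_w(Y,Z,X,W).
\]
This expression is alternating in $Y,Z,W$, and it vanishes when $A_XW=0$. Hence it depends only on $w$ and on the values at $p$ of $A_XY$, $A_XZ$ and $A_XW$.

Since $QA_X$ is surjective, (\ref{eq-form}) thus defines a tensor $\Psi$ that is alternating in its first, second and fourth arguments. It is also skew in the third and fourth, because $h(Y,Z)\in\so(T,g_0)$. So $\Psi$ is a $4$-form.
\end{proof}

\begin{proposition}
\label{prop-product}
There is a diffeomorphism $L\cong\Sph^{m_1}\times\dots\times\Sph^{m_k}\times N$, where $k\geq0$, all $m_i\geq4$, and $N$ is a Lie group, under which
\[
\fa=\so(m_1+1)\oplus\dots\oplus\so(m_k+1)\oplus\fa_0 .
\]
Here $\fa_0$ consists of the right invariant fields of $N$. If $T_i$ is the tangent space of the $i$-th sphere, then $\Psi=\sum\Psi_i$, where $\Psi_i$ is a $4$-form on $T_i$ that defines an isomorphism $\Lambda^2T_i\to\so(T_i,g_0)$.
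\end{proposition}

\begin{proof}
Write $T=T_0\oplus T_1\oplus\dots\oplus T_k$, orthogonally for $g_0$, where $T_0$ is the fixed space of $\fh$ and the other summands are irreducible. Each $\Psi(a_1,a_2,\cdot,\cdot)$ lies in $\fh$. So $\Psi$ vanishes if one of its arguments lies in $T_0$, or if two of them lie in different summands. Thus $\Psi=\sum_{i\geq1}\Psi_i$ with $\Psi_i$ a $4$-form on $T_i$, and $\fh=\bigoplus\fh_i$, where $\fh_i\subset\so(T_i)$ is spanned by the double contractions of $\Psi_i$.

Since $\fh_i$ is irreducible and nonzero, we have $\Psi_i\neq0$ and $m_i=\dim T_i\geq4$. The $3$-forms $\Psi_i(a,\cdot,\cdot,\cdot)$ span a space of dimension at least $4$, and all their contractions lie in $\fh_i$. By Theorem \ref{thm-skew}, $\fh_i=\so(T_i)$. Hence the map $\Lambda^2T_i\to\so(T_i)$ given by $\Psi_i$ is surjective, and therefore bijective.

Let $\fm=\bigoplus_{i\geq0}\fm_i$ be the orthogonal complement of $\fh$ in $\fa$, with $\fm_i\cong T_i$. The Cartan $3$-form of $\fa$ restricts to an $\fh$-invariant $3$-form on $\fm$. For $m\geq4$ and $1\leq r\leq3$, the algebra $\so(m)$ has no invariants in $\Lambda^r\R^m$. So this restriction lies in $\Lambda^3\fm_0$. By invariance of the inner product, the $\fh$-component of $[\fm_i,\fm_j]$ vanishes unless $i=j\geq1$, and in that case it is a nonzero subspace of $\fh_i$.

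It follows that $\fa$ is the direct sum of the ideals $\fa_0=\fm_0$ and $\fa_i=\fh_i\oplus\fm_i$. Each $(\fa_i,\fh_i)$ is a symmetric pair of compact type whose isotropy algebra is the full $\so(m_i)$. It is therefore the pair of a round sphere. Since $L$ is simply connected, it is the quotient of the universal cover of $K$ by the connected subgroup with Lie algebra $\fh$. This gives the product decomposition.
\end{proof}

The decomposition $T=\bigoplus T_i$ depends only on $\fh$, and not on $b$ or $X$. From now on $T_i$, for $i\geq1$, also denotes the distribution on $M$ tangent to the $i$-th sphere factor. By Proposition \ref{prop-algebra}, it is preserved by the flows of $\fa$ and of the basic fields.

\begin{lemma}
\label{lem-seven}
Let $\Sigma\subset L_b$ be a leaf of $T_i$, and let $X$ be generic at $b$. A field in $\fe_X$ that is tangent to $\Sigma$ at one point is tangent to $\Sigma$ at all its points. Consequently $m_i=7$.
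\end{lemma}

\begin{proof}
Write the field as $\sum e_j$ with $e_j\in\fa_j$. For $j\neq i$, the field $e_j$ depends only on the $j$-th coordinate, which is constant on $\Sigma$. So if $e_j$ vanishes at one point of $\Sigma$, it vanishes on $\Sigma$.

By Corollary \ref{cor-frame} a), these fields trivialize the tangent bundle of $\Sigma$. The only parallelizable sphere of dimension at least $4$ is $\Sph^7$; see \cite{BottMilnor,Kervaire}.
\end{proof}

This completes the proof of Theorem \ref{thm-holonomy}.

\section{Proof of Theorem \ref{thm-classification}}

In this section we first show that the leaves of $T_i$ are the Hopf fibers of a $16$-dimensional subspace $V_i$ (Propositions \ref{prop-scalar}, \ref{prop-round} and \ref{prop-Hopf}). We then prove that these subspaces are orthogonal (Proposition \ref{prop-orthogonal}) and construct the group $G$ (Proposition \ref{prop-group}).

\begin{proposition}
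\label{prop-scalar}
At every point of $M$ and for every $X\in\nu$, the quadratic form $\ip{S_Xu}{u}$ on $T_i$ is a multiple of $\ip{u}{u}$.
\end{proposition}

\begin{proof}
Let the point be $p\in L_b$, and let $\Sigma$ be the leaf of $T_i$ through it. By continuity we may assume that $X$ is generic at $b$. We use $\fe_X$ to trivialize the tangent bundle of $L_b$. In this trivialization the metric and $S_X$ are constant, by Corollary \ref{cor-frame}. Along $\Sigma$ the subspace $T_i$ is constant too, by Lemma \ref{lem-seven}.

Let $Y$ be generic at $b$ and let $Z\in\nu$. Regard the field $E=A_YZ$ as a map $E:\Sigma\to\fe_X$. We will show that its image contains an open piece of a $4$-sphere and lies on a second quadric, which is built from $S_X$.

\begin{claim}
\label{claim-quadrics}
For $W=\psi_YZ$, the following functions are constant:
\[
\ip{E}{E},\qquad \ip{E}{A_XY},\qquad \ip{E}{A_XZ},\qquad \ip{S_XE}{E}-2\ip{E}{A_XW}.
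\]
\end{claim}

The first three are constant by Lemma \ref{lem-constant}. By the same lemma, $\ip{S_YA_YZ}{A_YZ}$ is constant on $L_b$ for every $Y$. Differentiate it with respect to $Y$ in the direction $X$, and use $S_YA_YZ=A_YW$. We find that $\ip{S_XE}{E}+2\ip{A_YW}{A_XZ}$ is constant. Polarizing the constant function $\ip{A_YZ}{A_XZ}$ in $Z$ shows that $\ip{A_YW}{A_XZ}+\ip{E}{A_XW}$ is constant. The claim follows.

At any point of $\Sigma$, the differential of $E$ is the linearization of the isotropy component of $A_YZ$ at that point, restricted to $T_i$. So it takes values in $T_i$. By Claim \ref{claim-quadrics}, $E(\Sigma)$ lies in the affine space $E(p)+P$, where
\[
P=\{u\in T_i\ :\ \ip{u}{A_XY}=\ip{u}{A_XZ}=0\}.
\]
Let $a_1$ and $a_2$ be the $T_i$-components of $QA_XY$ and $QA_XZ$ at $p$. Then $P$ is their $g_0$-orthogonal complement in $T_i$. By (\ref{eq-form}), the differential of $E$ at $p$ is $\Psi_i(a_1,a_2,\cdot,\cdot)$.

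\begin{claim}
\label{claim-rank}
For an open dense set of pairs $(a_1,a_2)$, the form $\Psi_i(a_1,a_2,\cdot,\cdot)$ has rank $4$.
\end{claim}

Its kernel contains $a_1$ and $a_2$, and $\dim T_i=7$, so the rank is at most $4$. It suffices to find one pair for which the rank exceeds $2$. Fix $a_1\neq0$. Since $\Psi_i$ is injective on $\Lambda^2T_i$, the forms $\Psi_i(a_1,a_2,\cdot,\cdot)$ fill a $6$-dimensional subspace of $\Lambda^2(a_1^\perp)\cong\Lambda^2\R^6$. A linear space of decomposable bivectors either has a common factor or lies in $\Lambda^2$ of a $3$-space. In $\Lambda^2\R^6$ it therefore has dimension at most $5$. This proves the claim.

The linear map $(Y,Z)\mapsto(a_1,a_2)$ is surjective. So for an open dense set of pairs $(Y,Z)$, the vector $Y$ is generic, $\dim P=5$, and $E$ has rank $4$ at $p$. For such a pair, $E(\Sigma)$ lies in the $4$-sphere of $E(p)+P$ on which $|E|$ is constant, and it contains an open subset of this sphere.

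A polynomial of degree at most two that vanishes on an open subset of a sphere is a multiple of the equation of the sphere. Apply this to the last function in Claim \ref{claim-quadrics}, minus its value. Comparing quadratic parts, we see that $\ip{S_Xu}{u}$ is a multiple of $\ip{u}{u}$ on $P$. These subspaces $P$ are dense among the $5$-planes of $T_i$, so the same holds on $T_i$.
\end{proof}

We identify the $i$-th sphere factor of $L$ with the unit sphere of $\R^8$, in such a way that $\fa_i$ consists of the skew matrices. We regard the elements of $\fa$ as vector fields on $M$ that do not depend on $b$.

Let $\Sigma\subset L_b$ be a leaf of $T_i$, and let $X$ be generic at $b$. Let $\cN$ be the space of vector fields along $\Sigma$ spanned by the basic fields $Y\in\nu$ and by those fields in $\fe_X$ that are orthogonal to $\Sigma$. By Corollary \ref{cor-frame} and Lemma \ref{lem-seven}, the fields in $\cN$ have constant inner products and trivialize the normal bundle of $\Sigma$ in $M$.

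\begin{proposition}
\label{prop-round}
\hfill
\begin{enumerate}
\item[a)] The leaves of $T_i$ form a Riemannian foliation of $M$, and $\cN$ is the space of its basic fields along $\Sigma$.
\item[b)] We have $\phi(p)=c+\iota(p)$ for $p\in\Sigma\subset\R^8$, where $c\in V$ and $\iota:\R^8\to V$ is a linear similarity onto its image.
\item[c)] Every element of $\cN$, viewed as a map $\Sigma\to V$, is an affine function of $p\in\R^8$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The elements of $\cN$ are restrictions of fields whose flows preserve $T_i$, and they form a normal frame with constant inner products along $\Sigma$. Since $\Sigma$ is arbitrary, the transverse metric is invariant along $T_i$.

b) Call a vector field on $M$ \emph{admissible} if its flow preserves $T_i$ and the conformal class of $\ip{\cdot}{\cdot}$ on $T_i$. Basic fields are admissible by Proposition \ref{prop-scalar} and (\ref{eq-derivative}). Hence so are their brackets $2A_YZ$. By Proposition \ref{prop-algebra}, every element of $\fa$ is then admissible.

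The isotropy algebra acts on $T_i$ as $\so(T_i,g_0)$. So the metric of $\Sigma$ is $f$ times the standard one, for some positive function $f$. Let $e_1,\dots,e_7$ be an orthonormal basis of the fields in $\fe_X$ that are tangent to $\Sigma$. On $\Sigma$ they are given by skew $8\times8$ matrices, and $f(p)\,(e_rp\cdot e_sp)=\delta_{rs}$ for the standard product of $\R^8$. Thus
\[
e_re_s+e_se_r=-2\delta_{rs}C,
\]
where $C$ is positive definite and $Cp\cdot p=1/f(p)$. The matrix $C=-e_r^2$ commutes with every $e_r$. So each eigenspace of $C$ carries seven anticommuting complex structures, and has dimension at least $8$. Hence $C$ is scalar, $f$ is constant, and $\Sigma$ is round.

The normal bundle of $\Sigma$ is spanned by admissible fields, so $\Sigma$ is totally umbilical in $M$. A compact, connected, totally umbilical $7$-manifold immersed in $V$ covers a round sphere in an affine $8$-plane. This gives b).

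c) By b), the map $\phi$ is affine in $p$ for each fixed value of the other coordinates of $M$. Each field that spans $\cN$ is the sum of a linear field in $p$ and a field in the other coordinates that does not depend on $p$. Applying it to $\phi$ gives an affine function of $p$.
\end{proof}

\begin{proposition}
\label{prop-Hopf}
For each $i$ there is a subspace $V_i\subset V$, with an isometry $V_i\cong\OO^2$, such that $\phi$ maps every leaf of $T_i$ onto a set $\{z\}\times H$, where $z\in V_i^\perp$ and $H\subset V_i$ is a Hopf fiber.
\end{proposition}

\begin{proof}
Fix $\Sigma$, and let $E=\iota(\R^8)$. Write $\xi(p)=\xi^0+\xi^1(p)$ for $\xi\in\cN$, with $\xi^0$ constant and $\xi^1$ linear. Note that a normal field belongs to $\cN$ as soon as it has constant inner products with all elements of $\cN$.

The $E$-component of $\xi(p)$ is affine in $p$ and proportional to $\iota(p)$ at every point. So it is a constant multiple of $\iota(p)$. Hence $\iota\in\cN$. The orthogonal complement $\cN'$ of $\iota$ in $\cN$ consists of maps $\Sigma\to E^\perp$, and their values at any point fill $E^\perp$.

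Let $A'$ be the O'Neill tensor of the foliation by the leaves of $T_i$. On $\Ho$, the map $A'_X$ is $A_X$ followed by the orthogonal projection to $T_i$, so $A'\neq0$ along $\Sigma$. For $\xi,\eta\in\cN'$ and $u\perp p$, Equation (\ref{eq-derivative}) gives
\begin{equation}
\label{eq-Aprime}
\ip{A'_\xi\eta}{\iota(u)}=-\ip{\xi^1(u)}{\eta^0}-\ip{\xi^1(u)}{\eta^1(p)} .
\end{equation}
By Lemma \ref{lem-constant}, the field $A'_\xi\eta$ has constant length.

\begin{claim}
\label{claim-split}
We have $\ip{\xi^1(u)}{\eta^0}=0$ for all $\xi,\eta\in\cN'$ and $u\in\R^8$.
\end{claim}

Since $\ip{\xi}{\eta}$ is constant, so is its even part $\ip{\xi^1(p)}{\eta^1(p)}$. Thus the last term of (\ref{eq-Aprime}) defines a Killing field of $\Sigma$. So $A'_\xi\eta$ has the form $a-(a\cdot p)p+Jp$, with $a\in\R^8$ and $J$ skew, and we must show that $a=0$. The odd part of its squared length is a multiple of $a\cdot Jp$, whence $Ja=0$. If $a\neq0$, the field vanishes at $a/|a|$, and hence everywhere. This is impossible, because a nonzero gradient field on a sphere is not a Killing field. The claim is proved.

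Let $E^0$ be the span of all the $\xi^0$, and $E^1$ the span of all the $\xi^1(u)$, for $\xi\in\cN'$. By Claim \ref{claim-split}, $E^\perp=E^0\oplus E^1$ orthogonally, and the constant maps with values in $E^0$ belong to $\cN'$. Hence $\cN'=E^0\oplus\cN^1$, where $\cN^1$ consists of linear maps $\R^8\to E^1$ and $\dim\cN^1=\dim E^1$. The tensor $A'$ vanishes on $\iota$ and on $E^0$, so $\cN^1\neq0$.

The evaluation $\cN^1\times\R^8\to E^1$ satisfies $|\xi(p)|=|\xi||p|$. It therefore makes $\cN^1\oplus E^1$ a graded module over the Clifford algebra of $\R^8$. Such a module is an orthogonal sum of irreducible ones. Each irreducible summand is isometric to the multiplication $\OO\times\OO\to\OO$; see \cite[Chapter I]{LM}.

\begin{claim}
There is only one irreducible summand.
\end{claim}

For $\xi,\eta$ in one summand, the fields $A'_\xi\eta$ span $\so(8)$. Indeed, by (\ref{eq-Aprime}) they are given by the bivectors of the Clifford algebra of $\OO$, acting in a half-spin representation. For $\xi$ and $\eta$ in different summands, $A'_\xi\eta=0$.

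Suppose that there are two summands, and take $\xi_1,\eta_1$ in the first and $\xi_2,\eta_2$ in the second. The fields $A'_{\xi_1}\eta_1$ and $A'_{\xi_2}\eta_2$ have constant length, and so does their sum $A'_{\xi_1+\xi_2}(\eta_1+\eta_2)$. So their inner product is constant. By linearity, any two Killing fields of $\Sph^7$ would have constant inner product, which is false. This proves the claim.

Thus $V_i=E\oplus E^1$ is identified with $\OO^2$ in such a way that $\iota(p)=(rp,0)$ for some $r>0$, and $\cN^1$ consists of the maps $p\mapsto(0,mp)$ with $m\in\OO$.

The position vector $c+\iota(p)$ is basic for $\F$, so it lies in $\cN$. Hence the constant field $c$ lies in $\cN$, which forces $c\in E^0=V_i^\perp$. The leaves of $T_i$ near $\Sigma$ are parametrized by the maps $\phi+\xi$, for small $\xi\in\cN$. They are therefore mapped onto the sets
\[
\{z+(tp,mp)\ :\ |p|=1\},\qquad z\in V_i^\perp,\quad t>0,\quad m\in\OO,
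\]
with $(z,t,m)$ near $(c,r,0)$. These have the required form.

Finally, an open set of fibers determines both the subspace $V_i$, which is spanned by their tangent spaces, and the Hopf fibration, which is real analytic. Since $M$ is connected, these data do not depend on $\Sigma$.
\end{proof}

\begin{proposition}
\label{prop-orthogonal}
The subspaces $V_1,\dots,V_k$ are mutually orthogonal.
\end{proposition}

\begin{proof}
Let $i\neq j$, and let $X$ be generic at some point. If $v$ is a section of $T_i$, then $v$ and $[X,v]$ take values in $V_i$. Hence so does $\nabla_vX=\nabla_Xv-[X,v]$. The map $(u,v)\mapsto u+\nabla_vX$ is injective on $\Ve\times\Ve$, by (\ref{eq-derivative}) and the injectivity of $A_X^*$. It follows that $\dim(V_i+V_j)\geq28$, i.e.,
\[
\dim(V_i\cap V_j)\leq4 .
\]

Let $p$ and $p'$ be the coordinates in the $i$-th and $j$-th sphere factors, and fix all other coordinates. By Proposition \ref{prop-round} b),
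\[
\phi=c+\alpha(p)+\beta(p')+\gamma(p,p'),
\]
where $\alpha$ and $\beta$ are linear and $\gamma$ is bilinear. By Proposition \ref{prop-Hopf}, the $V_i$-component of $\phi$ is $\alpha(p)+\gamma(p,p')$, and its length does not depend on the unit vector $p$. Replacing $p'$ by $-p'$, we see that $\gamma$ takes values in $V_i$, and that
\[
|\alpha(p)|^2+|\gamma(p,p')|^2=\rho(p')
\]
for some function $\rho$ and all unit vectors $p,p'$. By symmetry, $\gamma$ takes values in $V_i\cap V_j$.

Since this space has dimension less than $8$, for each $p$ there is a unit vector $p'$ with $\gamma(p,p')=0$. So $|\alpha(p)|^2=\min\rho$ for every $p$, and $|\gamma(p,p')|$ does not depend on $p$. For each $p'$ it vanishes at some $p$. Hence $\gamma=0$.

The $V_i$-component of $\phi$ is thus independent of $p'$. This says that $T_j\perp V_i$ at every point of $M$, and these tangent spaces span $V_j$.
\end{proof}

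Let $V_0$ be the orthogonal complement of $V_1\oplus\dots\oplus V_k$.

\begin{proposition}
\label{prop-group}
There is a connected Lie subgroup $G\subset\SO(V_0)\times\Spin(9)^k$, of dimension $\ell-7k$, such that $\F$ and $\F(k,G)$ have the same tangent spaces on the open set $\phi(M)$.
\end{proposition}

\begin{proof}
The space of Hopf fibers of $\OO^2\setminus\{0\}$ is the Euclidean cone $\mathcal C$ over the $8$-sphere of radius $1/2$. Collapsing the sphere factors of $M$, we obtain a manifold $\bar M=N\times B$. By Propositions \ref{prop-Hopf} and \ref{prop-orthogonal}, $\phi$ induces a local diffeomorphism $\bar M\to V_0\times\mathcal C^k$. Give $\bar M$ the induced metric. Then $M\to\bar M$ and $\bar M\to B$ are Riemannian submersions. By Proposition \ref{prop-algebra}, the basic fields of the second one have the form $\partial_Y+\bar\omega_b(Y)$, with $\bar\omega_b(Y)\in\fa_0$.

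\begin{claim}
The fields in $\fa_0$ have constant inner products along each fiber $N\times\{b\}$.
\end{claim}

Let $X$ be generic at $b$. The projection $\fe_X\to\fa_0$ is surjective, by Corollary \ref{cor-frame} a). A nonzero field in $\fa_0$ has no zeros. So the kernel of this projection consists of the fields in $\fe_X$ that lie in $T_1\oplus\dots\oplus T_k$ at any one given point, and it spans this distribution at every point. The metric of the fiber is therefore given, at each point, by the quotient of the constant inner product of $\fe_X$. This proves the claim.

Let $\fg$ be the Lie algebra of left invariant fields of $N$, regarded as fields on $\bar M$. They span the tangent spaces of the fibers. They commute with $\fa_0$ and with the basic fields, and the inner products of all these depend only on $b$. So $\fg$ consists of Killing fields of $\bar M$.

\begin{claim}
Each element of $\fg$ is induced by an element of $\so(V_0)\oplus\so(9)^k$.
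\end{claim}

Let $r_i$ be the radius function of the $i$-th cone. The Ricci tensor of $V_0\times\mathcal C^k$ has the eigenvalue $21/r_i^2$ on the tangent space of the $i$-th $8$-sphere, and it vanishes on the orthogonal complement of these spaces. On the dense set where the $r_i$ are distinct, a Killing field must therefore preserve each $r_i$ and each of these eigenspaces. So it preserves the product decomposition, and it is locally a sum of Killing fields of the factors.

The component on the $i$-th cone preserves $r_i$, so it lies in $\so(9)$. A field in $\fg$ also preserves $|\phi|^2$, so its component on $V_0$ preserves the norm and lies in $\so(V_0)$. As $\bar M$ is connected, the element obtained in this way is the same near all points. This proves the claim.

We thus identify $\fg$ with a subalgebra of $\so(V_0)\oplus\mathfrak{spin}(9)^k$. Let $G$ be the corresponding connected subgroup. Its dimension is $\dim N=\ell-7k$. At each point of $\phi(M)$, the tangent space of $\F$ is spanned by the tangent spaces of the Hopf fibers and by the Killing fields of $G$.
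\end{proof}

\noindent\textbf{Proof of the theorem.}
Let $\F'=\F(k,G)$. Let $\mathcal O$ be the set of regular points of $\F$ that have a neighborhood on which $\F$ and $\F'$ have the same tangent spaces. By Proposition \ref{prop-group}, $\mathcal O$ contains the leaf $\phi(L)$.

Let $z\in\mathcal O$ and $X\in\Ho_z$. Applying (\ref{eq-tangent}) to both foliations, we see that they have the same tangent space at $z+X$.

If $z+X$ is regular, then it even lies in $\mathcal O$. Indeed, at every point $z'$ near $z+X$ there is a horizontal vector $X'$ near $X$. The point $z'-X'$ is near $z$, so it lies in $\mathcal O$, and $X'$ is horizontal there. Hence the tangent spaces agree at $z'$.

By Proposition \ref{prop-equifocal} a), every point of the closure of $\phi(L)$ is regular. It is thus joined to $\phi(L)$ by a short horizontal segment, and so it lies in $\mathcal O$. Every point of $V$ is joined to this compact saturated set by a shortest segment, and this segment is horizontal. Therefore $\F$ and $\F'$ have the same tangent spaces everywhere, and $\F=\F'$.

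If $k=0$, then $\F$ is the orbit foliation of $G$. Conversely, suppose that $\F$ is homogeneous. The Killing fields of the action, pulled back to $M$, are vertical and commute with the basic fields. So they commute with $\fa$. As they span the tangent spaces of $L$, a field in $\fa$ that vanishes at one point vanishes everywhere. Hence $\fh=0$ and $k=0$. \qed

\section{Proof of Corollaries \ref{cor-irreducible} and \ref{cor-criteria}}

\begin{proof}[Proof of Corollary \ref{cor-irreducible}]
Write $\F=\F(k,G)$, and suppose that $k\geq1$. The subspace $V_1$ is saturated, so $V=V_1$, $n=16$ and $k=1$. A nonzero map $A_X$ vanishes on the $2$-plane spanned by $X$ and the position vector. Its surjectivity therefore gives $\ell\leq n-\ell-2$, i.e., $\ell\leq7$. Since $\dim G=\ell-7$, the group $G$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-criteria}]
Let $z$ be regular and $X\in\Ho_z$. We may view $X$ as the point $z+(X-z)$ of $V$. Since $S_z=-\mathrm{Id}$ and $A_z=0$, Equation (\ref{eq-tangent}) shows that the tangent space of the leaf through this point is the image of the map
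\begin{equation}
\label{eq-linear}
\Ve_z\to V,\qquad v\mapsto S_Xv+A_X^*v .
\end{equation}

a) Let $V'$ and $V''$ be the linear spans of the two subspheres, and choose regular points $z\in V'$ and $X\in V''$. Then $\Ve_z\subset V'$, so $V''\subset\Ho_z$. The map (\ref{eq-linear}) is injective, and its image lies in $V''$, hence in $\Ho_z$. So $S_X=0$ and $A_X^*$ is injective. Thus $\F$ is substantial.

b) By hypothesis, the singular set of $\F$ in $V$, including the origin, has dimension at most $n-3\ell$.

Suppose that $\F$ is not substantial, and fix a regular point $z$. The real algebraic set
\[
\{([v],X)\in\mathbb P(\Ve_z)\times\Ho_z\ :\ A_X^*v=0\}
\]
projects onto $\Ho_z$, so it has dimension at least $q$. Hence there is $v\neq0$ for which the linear space $\{X:A_X^*v=0\}$ has dimension at least $q-\ell+1$. Imposing also $S_Xv=0$ leaves a linear space of dimension at least $q-2\ell+1=n-3\ell+1$. By (\ref{eq-linear}) all its points are singular, a contradiction.

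So $\F=\F(k,G)$, with $\ell=7k+\dim G$. If $k\geq1$, the leaves in $V_1^\perp$ have dimension at most $\ell-7$. The singular set then has dimension at least $n-16$, whereas $3\ell\geq21$. This is again a contradiction. Hence $k=0$ and $\F$ is homogeneous.
\end{proof}

\end{document}
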